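\documentclass[11pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\HomeoZ}{\widetilde{\Homeo}_+(S^1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{Arcs and the rigidity of fractional Dehn twist coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay and Ghaswala proved that, for a surface of genus at least two with one boundary component, the fractional Dehn twist coefficient can be computed from any left ordering of the mapping class group, or from any faithful action on $\RR$ without global fixed points. Their argument rests on the rigidity theorem of Mann and Wolff. We give a direct proof whose main ingredients are the chain relations and a surgery on arcs. It uses no rigidity theorem and no cohomology of groups, and it does not require the action to be faithful.
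\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=\Sigma_g^1$ be a compact oriented surface of genus $g>0$ with one boundary component. Its mapping class group $\Mod(\Sigma)$ has many left orderings, and correspondingly many actions on the line. Clay and Ghaswala \cite{CG} discovered that all of these have certain features in common. The purpose of this note is to give an elementary proof of their results.

The first concerns the Dehn twist $T_d$ about a curve $d$ parallel to $\partial\Sigma$. An element $z$ of a left-ordered group is \emph{cofinal} if every element lies between two powers of $z$.

\begin{thm}[\cite{CG}]\label{cofinal}
If $g>0$, then $T_d$ has no fixed point in any orientation-preserving action of $\Mod(\Sigma)$ on $\RR$ without global fixed points. In particular, $T_d$ is cofinal for each left ordering of $\Mod(\Sigma)$.
\end{thm}

Call a homomorphism $\rho:\Mod(\Sigma)\to\Homeo_+(\RR)$ \emph{normalised} if $\rho(T_d)(x)=x+1$ for all $x$. As $T_d$ is central, each $\rho(h)$ then has a translation number $\tau(\rho(h))$. For the standard action, which comes from hyperbolic geometry, this number is the fractional Dehn twist coefficient $c(h)$. The main theorem of \cite{CG}, stated there for injective $\rho$, is that any other action gives the same answer.

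\begin{thm}[\cite{CG}]\label{main}
Let $g\geq2$, and let $\rho:\Mod(\Sigma)\to\Homeo_+(\RR)$ be a homomorphism without global fixed points. Then $\rho$ is conjugate, by a homeomorphism of $\RR$ that may reverse orientation, to a normalised action $\rho'$, and $\tau(\rho'(h))=c(h)$ for all $h\in\Mod(\Sigma)$.
\end{thm}

There is a version for orderings. If $<$ is a left ordering with $T_d>id$, let $[h]_<$ be the largest integer $k$ such that $T_d^k\leq h$.

\begin{thm}[\cite{CG}]\label{orders}
Let $g\geq2$, and let $<$ be a left ordering of $\Mod(\Sigma)$ with $T_d>id$. Then, for all $h\in\Mod(\Sigma)$,
\[ c(h)=\lim_{n\to\infty}\frac{[h^n]_<}{n}. \]
\end{thm}

The proof of Theorem \ref{main} in \cite{CG} passes to the circle and applies Mann and Wolff's classification of circle actions of the mapping class group of a once-marked surface \cite{MW}. It returns to the line by way of the bounded Euler class \cite{Ghys} and Ivanov's theorem on automorphisms of mapping class groups \cite{Ivanov}. The proof in \cite{MW} depends in turn on a theorem of Lanier and Margalit \cite{LM} and, at its core, on Matsumoto's rigidity theorem for surface group actions of maximal Euler number \cite{Matsumoto}. We know of no earlier proof of Theorem \ref{main} that avoids Matsumoto's theorem.

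None of these results is used here. Instead we compare every action with a single model. Identify the universal cover of $\partial\Sigma$ with $\RR$, and let $N\subset\RR$ consist of the lifts of the endpoints of nonseparating simple geodesic arcs perpendicular to $\partial\Sigma$. The mapping class group acts on $N$, with $T_d$ acting as $t\mapsto t+1$ (see Section \ref{arcs}). Theorems \ref{main} and \ref{orders} follow in a few lines from the next statement.

\begin{thm}\label{monotone}
Let $g\geq2$ and let $\rho$ be a normalised action. There is a nondecreasing map $p:N\to\RR$ such that $p(h\cdot t)=\rho(h)(p(t))$ for all $h\in\Mod(\Sigma)$ and $t\in N$.
\end{thm}

The chain relation forces the stabiliser of an arc to fix a point of the line, and this defines $p$. A surgery reduces the monotonicity of $p$ to two configurations of disjoint arcs. Each configuration is a single orbit, so only two signs have to be determined. One is forced by $\rho(T_d)(x)=x+1$, and the other can be corrected by exchanging the two ends of every arc.

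Several of the ideas have precedents. Calegari and Chen \cite{CC} used fixed points of stabilisers to build an order-preserving equivariant map in their work on the plane minus a Cantor set, where the fixed points come from bounded cohomology. Ba, Clay and Ghaswala \cite{BCG} showed, using the Dubrovina--Dubrovin ordering, that a left ordering of the braid group $B_n$ computes $c$ if the full twist of $B_{n-1}$ is not cofinal. The first stage of our surgery is a version of a lemma of Honda, Kazez and Mati\'c \cite[Lemma 5.2]{HKM}, which we reprove. The use of roots of boundary twists in Lemma \ref{roots}, and with it the proof of Theorem \ref{cofinal}, is taken from \cite{CG}.

\subsection{Outline of the paper}
Section \ref{dynamics} lists the facts we need about homeomorphisms of the line. Section \ref{mcg} does the same for mapping class groups and proves three lemmas about arcs. In Section \ref{fixed} we prove Theorem \ref{cofinal} and find fixed points for arc stabilisers. Theorems \ref{monotone}, \ref{main} and \ref{orders} are proved in Section \ref{fdtc}, and Section \ref{limits} discusses the scope of the method.

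\section{Orders and dynamics}\label{dynamics}

All actions on $\RR$ are by orientation-preserving homeomorphisms. Let $f,f'\in\Homeo_+(\RR)$.
\begin{enumerate}[(D1)]
\item If $f^n(x)=x$ for some $n>0$, then $f(x)=x$.
\item If $f$ has no fixed point, then it is conjugate to $x\mapsto x+1$. The conjugating map preserves orientation if $f(0)>0$, and reverses it otherwise.
\item If $f$ and $f'$ commute and each has a fixed point, then they have a common one. Indeed, the $f'$-orbit of a fixed point of $f$ is monotone and cannot pass a fixed point of $f'$. It therefore converges in one direction, and both maps fix the limit.
\end{enumerate}

Write $\HomeoZ$ for the group of homeomorphisms of $\RR$ commuting with $x\mapsto x+1$. The \emph{translation number} of $f\in\HomeoZ$ is $\tau(f)=\lim_{n\to\infty}f^n(x)/n$, which exists and does not depend on $x$. It is invariant under conjugation in $\HomeoZ$ and additive on commuting elements, and $f\leq f'$ pointwise implies $\tau(f)\leq\tau(f')$. It vanishes exactly when $f$ has a fixed point; otherwise $f(x)-x$ has the sign of $\tau(f)$ for every $x$. See \cite{Ghys} for these classical facts.

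Finally, a nontrivial countable left-ordered group has a \emph{dynamic realisation} \cite[Section 2.4]{CR}. This is an action $\rho$ on $\RR$ without global fixed points such that
\begin{equation}\label{realisation}
h<h'\iff\rho(h)(0)<\rho(h')(0).
\end{equation}

\section{Mapping class groups}\label{mcg}

Mapping classes fix the boundary pointwise, and $T_a$ is the Dehn twist about a simple closed curve $a$. Let $S$ be a compact connected oriented surface of genus $m>0$ with one or two boundary components. We use the following facts from \cite[Section 1.3 and Chapters 3--4]{FM}.
\begin{enumerate}[(M1)]
\item The group $\Mod(S)$ is generated by the twists about nonseparating curves, which are all conjugate, together with the twists about the boundary components, which are central.
\item Put $k=2m$ if $S$ has one boundary component and $k=2m+1$ if it has two. Every nonseparating curve $a_1$ in $S$ extends to a \emph{chain} $a_1,\dots,a_k$ with regular neighbourhood isotopic to $S$. Here consecutive curves meet once and all other pairs are disjoint. Let $X=T_{a_1}\cdots T_{a_k}$ and $Y=T_{a_1}X$, and let $W$ be the product of the boundary twists of $S$. The \emph{chain relations} \cite[Section 4.4.1]{FM} are
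\[ X^{2k+2}=Y^{2k}=W\quad(k\text{ even}),\qquad X^{k+1}=Y^{k}=W\quad(k\text{ odd}). \]
\end{enumerate}

\subsection{Arcs and their feet}\label{arcs}
Give $\Sigma$ a hyperbolic metric in which $\partial\Sigma$ is a geodesic of length one. An \emph{arc} is a properly embedded arc that is not isotopic into $\partial\Sigma$, and isotopies may slide its endpoints along $\partial\Sigma$. An arc is \emph{straight} if it is a geodesic perpendicular to $\partial\Sigma$ at both ends. Each arc is isotopic to a unique straight arc, and two distinct straight arcs have the fewest intersections possible in their isotopy classes. These are the standard facts on geodesic representatives \cite[Section 1.2]{FM}, applied to the double of $\Sigma$. Two straight arcs \emph{cross} if they are distinct and they intersect.

We call two disjoint arcs \emph{independent} if the complement of their union is connected. This is equivalent to the linear independence of their classes in $H_1(\Sigma,\partial\Sigma;\ZZ/2)$. So independent arcs remain independent when straightened.

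The universal cover $\wt\Sigma$ is a convex subset of $\mathbb H^2$ bounded by geodesic lines. Identify one of these lines with $\RR$ by arc length, and let $\pi:\RR\to\partial\Sigma$ be the projection. A \emph{foot} of an arc $\gamma$ is a point $x\in\RR$ such that $\pi(x)$ is an endpoint of $\gamma$. The lift of $\gamma$ at $x$ ends on another boundary line, and we write $[\gamma,x]\in\RR$ for the point where the common perpendicular to the two lines meets $\RR$. Any isotopy that straightens $\gamma$ carries the foot $x$ to $[\gamma,x]$.

Let $E\subset\RR$ be the set of feet of straight arcs. Each $t\in E$ is a foot of just one straight arc $\alpha_t$, whose lift at $t$ we denote by $\wt\alpha_t$. Let $\sigma t$ be the first foot of $\alpha_t$ after $t$, so that $\sigma^2t=t+1$. Set
\[ N=\{t\in E\mid\alpha_t\text{ is nonseparating}\}. \]

For $h\in\Mod(\Sigma)$ and $t\in E$, define $h\cdot t=[h(\alpha_t),t]$. This is a well-defined action, since it records how the lift of $h$ fixing $\RR$ pointwise permutes the other boundary lines. It preserves $N$. It commutes with $\sigma$, because the endpoints of an arc never collide during an isotopy. The twist $T_d$ permutes the boundary lines in the same way as a deck transformation that translates $\RR$ by one unit, and we direct $\RR$ so that $T_d\cdot t=t+1$.

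\begin{lem}\label{between}
Let $s<t$ be in $E$, and let $x\in(s,t)$ be a foot of an arc $\gamma$. If the lift of $\gamma$ at $x$ misses $\wt\alpha_s$ and $\wt\alpha_t$, then $s\leq[\gamma,x]\leq t$.
\end{lem}
\begin{proof}
Let $L$ be the boundary line on which the lift ends. If $\wt\alpha_s$ or $\wt\alpha_t$ also ends on $L$, then $[\gamma,x]$ is $s$ or $t$. Otherwise $L$ lies in the part of $\wt\Sigma$ between $\wt\alpha_s$ and $\wt\alpha_t$. So does the common perpendicular to $\RR$ and $L$, since distinct perpendiculars to $\RR$ are disjoint.
\end{proof}

\subsection{Orbits and stabilisers}
A pair $s<t$ in $N$ is a \emph{step} if $\alpha_s$ and $\alpha_t$ are independent and neither has a foot strictly between $s$ and $t$. Each of the two arcs has two feet in $[s,s+1)$, so a step is of one of two types:
\[ \emph{linked}:\ s<t<\sigma s<\sigma t<s+1,\qquad\qquad \emph{nested}:\ s<t<\sigma t<\sigma s<s+1. \]
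Every $s\in N$ begins a linked step. To see this, cut $\Sigma$ along $\alpha_s$, join the two resulting boundary circles by an arc with endpoints on $\partial\Sigma$, and straighten it. The new arc is independent of $\alpha_s$, and by Lemma \ref{between} it has one foot in $(s,\sigma s)$ and one in $(\sigma s,s+1)$.

For $t\in N$, let $S_t$ be the complement of an open regular neighbourhood of $\alpha_t\cup\partial\Sigma$. It is a connected surface of genus $g-1$ with two boundary curves, each of which is nonseparating in $\Sigma$.

\begin{lem}\label{orbits}
Any two points of $N$, any two linked steps, and any two nested steps are related by an element of $\Mod(\Sigma)$. A mapping class fixing $t\in N$ has a representative supported in $S_t$.
\end{lem}
\begin{proof}
This is the change of coordinates principle. Let $(s,t)$ and $(s',t')$ be steps of the same type. Some $F\in\HomeoZ$ sends $s,t,\sigma s,\sigma t$ to $s',t',\sigma s',\sigma t'$ respectively. The induced map of $\partial\Sigma$ extends to an orientation-preserving homeomorphism between regular neighbourhoods of $\partial\Sigma\cup\alpha_s\cup\alpha_t$ and $\partial\Sigma\cup\alpha_{s'}\cup\alpha_{t'}$, taking $\alpha_s$ to $\alpha_{s'}$ and $\alpha_t$ to $\alpha_{t'}$. The complements of these neighbourhoods are connected, with equal Euler characteristics and equally many boundary circles, so the homeomorphism extends over $\Sigma$. Isotope it in a collar of $\partial\Sigma$, following the linear isotopy from $F$ to the identity. The result $h$ fixes $\partial\Sigma$ pointwise, and $h\cdot s=s'$, $h\cdot t=t'$. The same argument with one arc shows that $N$ is a single orbit.

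If $h\cdot t=t$, then $h\cdot\sigma t=\sigma t$ as well. Hence an isotopy from $h(\alpha_t)$ to $\alpha_t$ moves each endpoint along a null-homotopic loop in $\partial\Sigma$, and it can be replaced by an isotopy fixing the endpoints. By isotopy extension, $h$ has a representative that is the identity on a regular neighbourhood of $\alpha_t\cup\partial\Sigma$.
\end{proof}

\subsection{Surgery}
The next lemma provides increasing paths of arcs. The second stage of its proof follows the usual argument that the graph of nonseparating curves is connected \cite[Section 4.1]{FM}.

\begin{lem}\label{surgery}
For any $s<t$ in $N$ there is a sequence $s=u_0<u_1<\dots<u_n=t$ in $N$ such that, for each $i<n$, the arcs $\alpha_{u_i}$ and $\alpha_{u_{i+1}}$ are equal or independent.
\end{lem}
\begin{proof}
We build the sequence in three stages, discarding repeated terms whenever they occur.

\emph{Stage 1: any $s<t$ in $E$ are joined by an increasing sequence in $E$ whose consecutive arcs do not cross.} We induct on the number of crossings of $\alpha_s$ and $\alpha_t$, there being nothing to prove if it is zero. Call \emph{left} the side of $\alpha_t$ on which $\pi(t-\varepsilon)$ lies for small $\varepsilon>0$. Follow $\alpha_t$ from $\pi(t)$ to its first point $q$ on $\alpha_s$, turn left, and follow $\alpha_s$ to the boundary. Pushing this path slightly to the left gives an embedded path $\gamma$, with a foot $x$ just below $t$. It misses $\alpha_s$, and it meets $\alpha_t$ at most once for each point of $\alpha_s\cap\alpha_t$ other than $q$.

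The lift of $\gamma$ at $x$ runs beside $\wt\alpha_t$ and then beside a lift $A$ of $\alpha_s$ that crosses $\wt\alpha_t$. Distinct perpendiculars to $\RR$ are disjoint, so $A$ has no endpoint on $\RR$, and hence $\gamma$ is not isotopic into $\partial\Sigma$. The geodesics $A$ and $\wt\alpha_t$ meet only once, so the lift of $\gamma$ misses $\wt\alpha_t$ as well as $\wt\alpha_s$. By Lemma \ref{between}, $u=[\gamma,x]$ lies in $[s,t]$. The arc $\alpha_u$ does not cross $\alpha_s$, and it crosses $\alpha_t$ fewer times than $\alpha_s$ does. Apply the inductive hypothesis to $u$ and $t$.

For the other two stages, note the following. Let $R$ be a piece obtained by cutting $\Sigma$ along disjoint arcs, and suppose that $R$ is not a disk. Then any point of $R\cap\partial\Sigma$ off the cuts is an endpoint of an arc of $\Sigma$ that lies in $R$, misses the cuts, and does not separate $R$.

\emph{Stage 2: removing separating arcs.} Now let $s,t\in N$, and suppose that $u<v<w$ are consecutive terms of the sequence with $\alpha_v$ separating. If $\alpha_u$ and $\alpha_w$ do not cross, delete $v$. If they do cross, then both are disjoint from $\alpha_v$ and lie on the same side of it. The piece $R$ on the other side is not a disk, and it contains $\pi(x)$ for some $x\in(u,w)$ close to $v$. Choose an arc $\gamma$ in $R$ with foot $x$ that does not separate $R$, and replace $v$ by $[\gamma,x]$. The new term is in $N$, it lies in $[u,w]$ by Lemma \ref{between}, and its arc crosses neither $\alpha_u$ nor $\alpha_w$. Either move reduces the number of terms outside $N$, so we may assume that there are none.

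\emph{Stage 3: removing separating pairs.} Suppose that $u<v$ are consecutive terms whose arcs are disjoint but not independent. Neither arc separates by itself, so together they cut $\Sigma$ into two pieces, each containing one side of each arc. Neither piece is a disk, since $\alpha_u$ and $\alpha_v$ are not isotopic. Take $x$ slightly greater than $u$, let $R$ be the piece containing $\pi(x)$, and choose an arc $\gamma$ in $R$ with foot $x$ that does not separate $R$. Then $\gamma$ and $\alpha_u$ are independent, because $R\setminus\gamma$ is connected and is joined to the other piece along $\alpha_v$. Likewise $\gamma$ and $\alpha_v$ are independent. By Lemma \ref{between}, we may insert $[\gamma,x]$ between $u$ and $v$. Doing this for each such pair completes the proof.
\end{proof}

\section{Cofinality and fixed points}\label{fixed}

In this section we obtain fixed points from the chain relations. The first lemma is the argument of \cite[Section 4]{CG}, phrased for actions and applied to subsurfaces.

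\begin{lem}\label{roots}
Let $\Mod(\Sigma)$ act on $\RR$, and let $S\subset\Sigma$ be a connected subsurface of positive genus with one or two boundary components. If $x\in\RR$ is fixed by each boundary twist of $S$, then it is fixed by every mapping class supported in $S$.
\end{lem}
\begin{proof}
Let $a_1$ be a nonseparating curve in $S$, and take $X,Y,W$ as in (M2). Since $W$ fixes $x$, so do its roots $X$ and $Y$, by (D1). Thus $T_{a_1}=YX^{-1}$ fixes $x$. Now apply (M1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cofinal}]
By Lemma \ref{roots} with $S=\Sigma$, a fixed point of $T_d$ is a global fixed point. So in a dynamic realisation of a left ordering, the $T_d$-orbit of $0$ is unbounded in both directions. By \eqref{realisation}, $T_d$ is cofinal.
\end{proof}

The next proposition is the only place where the assumption $g\geq2$ is needed.

\begin{prop}\label{stabiliser}
Let $g\geq2$, let $\rho$ be a normalised action, and let $t\in N$. The stabiliser of $t$ fixes a point of $\RR$ under $\rho$.
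\end{prop}
\begin{proof}
The twists about nonseparating curves of $\Sigma$ are conjugate, so under $\rho$ they have a common translation number $\theta$. Let $b$ and $b'$ be the boundary curves of $S_t$. Choose a chain $a_1,\dots,a_{2g-1}$ in $S_t$ as in (M2), so that $X=T_{a_1}\cdots T_{a_{2g-1}}$ satisfies $X^{2g}=T_bT_{b'}$. The curves $b$ and $b'$ are disjoint and nonseparating, and therefore
\[ \tau(\rho(X))=\frac{2\theta}{2g}=\frac{\theta}{g}. \]
If $\theta>0$, then every $\rho(T_{a_i})$ moves every point to the right. This gives $\rho(X)\geq\rho(T_{a_1})$ pointwise, and hence $\theta/g\geq\theta$, which is false. If $\theta<0$, the same reasoning gives $\theta/g\leq\theta$, which is also false. So $\theta=0$.

It follows that $\rho(T_b)$ and $\rho(T_{b'})$ have fixed points, and by (D3) they have a common one. By Lemmas \ref{roots} and \ref{orbits}, the whole stabiliser of $t$ fixes this point.
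\end{proof}

\section{Fractional Dehn twist coefficients and actions on \texorpdfstring{$\RR$}{R}}\label{fdtc}

\subsection{The standard action}
Compactify $\wt\Sigma$ to a closed disk by adding its ideal points. The lift of a mapping class that fixes our chosen boundary line extends to this disk. It therefore acts on the rest of the boundary circle, which is an open interval. After a suitable identification of this interval with $\RR$, we obtain a normalised action $\rho_{\mathrm{std}}$. As in \cite{CG}, we take
\[ c(h)=\tau(\rho_{\mathrm{std}}(h)) \]
as the definition of the fractional Dehn twist coefficient. It agrees with the original definition by \cite[Theorem 4.16]{IK}. The proofs in this section use nothing about $\rho_{\mathrm{std}}$ except that it is normalised.

\subsection{Arbitrary actions}
We begin with the monotone map and then read off the translation numbers.

\begin{proof}[Proof of Theorem \ref{monotone}]
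Choose $t_0\in N$ and, by Proposition \ref{stabiliser}, a point $x_0\in\RR$ fixed by its stabiliser. Since $N$ is a single orbit, the formula $p(h\cdot t_0)=\rho(h)(x_0)$ defines an equivariant map $p:N\to\RR$. The map $p\circ\sigma$ is also equivariant. For any equivariant map $p$ we have $p(t+1)=p(t)+1$. Moreover, by Lemma \ref{orbits}, the sign of $p(t)-p(s)$ (positive, zero or negative) is the same for all linked steps $(s,t)$, and the same for all nested steps.

If $(s,t)$ is a nested step, then so is $(\sigma t,\sigma s)$. Thus if $p(s)>p(t)$, then also $p(\sigma t)>p(\sigma s)$, which says that $p\circ\sigma$ increases from $s$ to $t$. After replacing $p$ by $p\circ\sigma$ if necessary, we may assume that $p(s)\leq p(t)$ for all nested steps.

If $(s,t)$ is a linked step, then all four consecutive pairs in
\[ s<t<\sigma s<\sigma t<s+1 \]
are linked steps. The four increments of $p$ have the same sign and add up to $1$, so they are positive. Hence $p(s)<p(t)$ for all linked steps. Since every $s\in N$ begins a linked step, we also get $p(s)<p(\sigma s)$ for all $s\in N$.

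Finally, let $s<t$ be any points of $N$. To prove that $p(s)\leq p(t)$, we may assume by Lemma \ref{surgery} that $\alpha_s$ and $\alpha_t$ are equal or independent. Subdividing $[s,t]$ at the feet of these arcs, we may also assume that none of their feet lies strictly between $s$ and $t$. Then $t=\sigma s$ or $(s,t)$ is a step, and these cases have been settled.
\end{proof}

\begin{cor}\label{formula}
Let $g\geq2$ and $t\in N$. For every normalised action $\rho$ and every $h\in\Mod(\Sigma)$,
\[ \tau(\rho(h))=\lim_{n\to\infty}\frac{h^n\cdot t}{n}=c(h). \]
\end{cor}
\begin{proof}
Take $p$ from Theorem \ref{monotone}, and let $k_n$ be the integer with $t+k_n\leq h^n\cdot t<t+k_n+1$. Applying $p$ gives
\[ p(t)+k_n\leq\rho(h)^n(p(t))\leq p(t)+k_n+1. \]
Dividing by $n$ and letting $n\to\infty$ proves the first equality. The second is the case $\rho=\rho_{\mathrm{std}}$ of the first.
\end{proof}

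\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{cofinal}, $\rho(T_d)$ has no fixed point. By (D2), $\rho$ is conjugate to a normalised action, and Corollary \ref{formula} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orders}]
Let $\rho$ be a dynamic realisation of $<$. Then $\rho(T_d)(0)>0$, and $\rho(T_d)$ has no fixed point by Theorem \ref{cofinal}. So $\rho$ can be normalised by conjugating with an increasing homeomorphism that fixes $0$, and this preserves \eqref{realisation}. Now $[h^n]_<=\lfloor\rho(h)^n(0)\rfloor$, so $[h^n]_</n$ converges to $\tau(\rho(h))$. This equals $c(h)$ by Corollary \ref{formula}.
\end{proof}

\section{Genus one and actions on the circle}\label{limits}

Theorem \ref{main} is false for $g=1$ \cite[Section 6]{CG}, and the proof above locates the failure. In genus one, $S_t$ is an annulus about a nonseparating curve $b$, so the stabiliser of $t$ is $\langle T_b\rangle$. The arguments of Section \ref{fdtc} therefore apply to every normalised action in which $T_b$ has a fixed point. The standard action is one of these, since the lift of $T_b$ preserves the boundary line at the end of $\wt\alpha_t$ and fixes its ideal endpoints. Thus a normalised action in genus one computes $c$ if and only if $T_b$ has a fixed point. This is the dynamical form of the criterion obtained in \cite{BCG} from the isomorphism $\Mod(\Sigma_1^1)\cong B_3$.

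We have not reproved the full theorem of Mann and Wolff. It concerns all actions of $\Mod(\Sigma)/\langle T_d\rangle$ on the circle, with no assumption that they lift to normalised actions of $\Mod(\Sigma)$. Only actions that do lift are relevant to Theorems \ref{main} and \ref{orders}.

\end{document}
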